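\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\half}{\tfrac{1}{2}}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[The double of the Jordan plane and a quadratic extension]
{The prime spectrum of the double of the Jordan plane, through a quadratic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05, 16D25; Secondary 16S32, 16S36.}

\begin{abstract}
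We give a short, elementary proof of the Brown--Stafford classification of the prime and primitive ideals of the Drinfeld double $\D$ of the Jordan plane, and of the Dixmier--Moeglin Equivalence for $\D$. After a square root of the grouplike generator is adjoined, one explicit basis and one localisation handle all the cases together. The proof also corrects the list of height one primes, and shows that the simple factor over the singular point of the centre is birationally equivalent to the second Weyl algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\noindent{\bf 1.1.} Fix an algebraically closed field $k$ of characteristic $0$. In \cite{AP}, Andruskiewitsch and Pe\~na Pollastri attached to the Jordan plane a Hopf $k$-algebra $\D$ which plays the role of its Drinfeld double; a presentation is given in \S\ref{defs}. The centre and the finite dimensional simple modules of $\D$ were found in \cite{ADPP}, and its prime ideals were classified by Brown and Stafford \cite{BS}. The aim of this note is to obtain their classification by a shorter route. We state the results in \S1.2, explain a necessary correction in \S1.3, and describe the method and its sources in \S\S1.4--1.5.

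\medskip

\noindent{\bf 1.2. Results.} The centre $Z$ of $\D$ is the quadric cone $k[z,\omega,\theta]$, with $z\theta=\omega^2$, and there is a surjection $\pi:\D\to U:=U(\mathfrak{sl}_2(k))$, whose kernel we call $K$. Two maximal ideals of $Z$ stand out:
\[
\mm_0:=\langle z,\omega,\theta\rangle
\qquad\text{and}\qquad
\mm_+:=K\cap Z=\langle z-16,\ \omega+16,\ \theta-16\rangle .
\]
Write $\mathcal P$ for the set of preimages under $\pi$ of the primitive ideals of $U$. The normal elements $q$ and $s$ which appear below are defined in \eqref{qs}.

\begin{theorem}\label{main1}
The following is a complete list of the primitive ideals of $\D$.
\begin{itemize}
\item[(I)] The ideals $\mm\D$, for $\mm\neq\mm_0,\mm_+$ a maximal ideal of $Z$. These are maximal.
\item[(II)] The ideal $\mm_+\D$ and the members of $\mathcal P$. These are the primitive ideals which contain $\mm_+$.
\item[(III)] The ideal $P_0:=q\D+s\D$. This is the only prime containing $\mm_0$, and $\mm_0\D=P_0^2\subsetneq P_0$.
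\end{itemize}
\end{theorem}

\begin{theorem}\label{main2}
The remaining prime ideals of $\D$ are as follows.
\begin{itemize}
\item[(A)] The ideals $\{0\}$ and $K$.
\item[(B)] For each principal height one prime $\pp$ of $Z$, the height one prime $\pp\D$.
\item[(C)] For each non-principal height one prime $\pp$ of $Z$, a single height one prime $P$ with $P\cap Z=\pp$. It is generated by a normal element which is not central, and
\[ P^2\ \subsetneq\ \pp\D\ =\ PP_0\ \subsetneq\ P. \]
For $\pp_1:=\langle z,\omega\rangle$ and $\pp_2:=\langle\theta,\omega\rangle$ these primes are $P_1=q\D$ and $P_2=s\D$, so that $P_1+P_2=P_0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main3}
\begin{itemize}
\item[(a)] The co-artinian primes of $\D$ lie in $\mathcal P$. With the exception of the augmentation ideal they are not completely prime. All other primes of $\D$ are completely prime.
\item[(b)] If a prime $P$ is not co-artinian, then $\D/P$ is birationally equivalent to a Weyl algebra $A_n(F)$, where $n\in\{1,2\}$ and $F$ is a field of transcendence degree at most $2$ over $k$.
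\item[(c)] The Dixmier--Moeglin Equivalence holds for $\D$.
\end{itemize}
\end{theorem}

Theorem~\ref{main1} is proved in \S\ref{shape}, Theorem~\ref{main2} in \S\ref{heightone} and Theorem~\ref{main3} in \S\ref{DM}. They are all consequences of Theorem~\ref{bijection}, which says that the primes not containing $K$ are exactly the radicals of the ideals $\pp\D$, for $\pp$ a prime of $Z$.

\medskip

\noindent{\bf 1.3. Comparison with the original statements.} References to \cite{BS} are to its arXiv version of January 2023. Theorem~\ref{main1} is \cite[Theorem~1.1]{BS}. Theorem~\ref{main3} is \cite[Theorem~1.3]{BS}, strengthened so that (b) includes $P_0$; that case was left open in \cite[Remark~4.14]{BS}.

Theorem~\ref{main2} is a corrected form of \cite[Theorem~1.2]{BS}. It is asserted there that $\pp\D$ is a principal prime for every height one prime $\pp\neq\pp_1,\pp_2$, and that $\pp_i\D=P_i^2$. Both assertions are false, as Remark~\ref{counter} shows.

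\medskip

\noindent{\bf 1.4. The method.} The elements $q$ and $s$ induce the same automorphism of $\D$, and its square is conjugation by the grouplike generator $g$. We therefore form $\E=\D\oplus\D h$ with $h^2=g$. In $\E$ the elements $Q=qh^{-1}$ and $S=sh^{-1}$ are central, and the cone $Z$ is replaced by the plane $k[Q,S]$. For one of the generators $x$ of $\D$ we then prove:
\begin{itemize}
\item $\E$ is a free module over $k[x,Q,S]$ (Lemma~\ref{free});
\item $\E[x^{-1}]$ is the tensor product of $k[Q,S]$ with a localised Weyl algebra (Proposition~\ref{tensor}).
\end{itemize}
The second fact lists the primes, and the first gives their generators.

In \cite{BS} the primes are listed using four different localisations, together with a separate proof that $\D/P_0$ is simple, and their generators are found using the Auslander and Cohen--Macaulay conditions and Gelfand--Kirillov dimension. None of this is needed here. Correspondingly, we do not recover the additional homological information about factors of $\D$ in \cite[\S4]{BS}.

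\medskip

\noindent{\bf 1.5. Earlier work.} The elements $q,s$, their normality and the description of $Z$ come from \cite[\S4]{ADPP}, where it is also noted that $Z$ is abstractly the ring of even polynomials in two variables. Proposition~\ref{tensor} is modelled on \cite[Theorem~4.8]{ADPP}, which inverts both $x$ and $q$. Lemma~\ref{xlemma} and its proof are adapted from \cite[Lemma~3.3]{BS}.

The idea of a square root is also taken from \cite{BS}: in \S4.4 of that paper one is adjoined to the factor $\D/P_0$, in order to make an automorphism inner. What we add is its use on $\D$ itself, where it produces the central plane, and the basis of Lemma~\ref{free}. Inverting $x$ and splitting off a central simple tensor factor is a familiar technique, which Lu \cite[\S3]{Lu} applies to the subalgebra $k\langle x,y,g^{\pm1}\rangle$.

From these papers we assume only the presentation and the PBW basis of $\D$. Everything else about $\D$ is proved below.

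\medskip

\noindent{\bf Notation.} Tensor products are over $k$. Two noetherian domains are \emph{birationally equivalent} if their quotient division algebras are isomorphic. A prime $P$ is \emph{locally closed} if it is not the intersection of the primes strictly containing it, and \emph{rational} if the Goldie quotient ring of the factor by $P$ has centre $k$. The \emph{Dixmier--Moeglin Equivalence} asserts that the locally closed, the primitive and the rational primes coincide.

\section{Preliminaries}

\subsection{Definitions and notation}\label{defs}
The algebra $\D$ is generated by commuting elements $x,u,g^{\pm1}$ and three further elements $y,\zeta,v$. The commutators of the latter with the former are
\begin{equation}\label{table}
\begin{array}{c|ccc}
 & x & u & g\\ \hline
{[y,\,\cdot\,]} & -\half x^2 & g-1 & -xg\\[2pt]
{[\zeta,\,\cdot\,]} & x & -u & 0\\[2pt]
{[v,\,\cdot\,]} & 1-g+xu & -\half u^2 & ug
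\end{array}
\end{equation}
and the remaining relations are
\begin{equation}\label{rels}
[\zeta,y]=y,\qquad [\zeta,v]=-v,\qquad [v,y]=uy+g-1-g\zeta .
\end{equation}
By \cite[Lemma~4.1]{ADPP}, $\D$ is an iterated Ore extension, in the variables $y,\zeta,v$, of the localised polynomial ring $\OO:=k[x,u,g^{\pm1}]$. So $\D$ is a noetherian domain with left $\OO$-basis $\{y^a\zeta^bv^c\}$. We filter $\D$ by $a+b+c$. The relations show that $\gr\D$ is the commutative polynomial ring $\OO[\bar y,\bar\zeta,\bar v]$.

The ideal $\OO^+:=\langle x,u,g-1\rangle$ of $\OO$ is stable under the three derivations in \eqref{table}. Hence $K:=\OO^+\D=\D\OO^+$ is an ideal of $\D$, and $\D/K\cong U$ by \eqref{rels}. This defines $\pi$.

\subsection{Initial results}
Put $\gamma:=g-1-\half ux$ and
\begin{equation}\label{qs}
q:=ux+2(1+g),\qquad s:=xv+uy+\gamma\zeta-2(1+g).
\end{equation}

\begin{lemma}\label{normal}
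There is an automorphism $\sigma$ of $\D$ which fixes $\zeta$ and each element of $\OO$, with $\sigma(y)=y+\half x$ and $\sigma(v)=v-\half u$. It has the following properties.
\begin{itemize}
\item[(i)] $qd=\sigma(d)q$, $sd=\sigma(d)s$ and $gd=\sigma^2(d)g$ for all $d\in\D$. Moreover $\sigma(s)=s$.
\item[(ii)] $\sigma$ preserves every ideal of $\D$ and fixes every central element.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $d\in\OO$ we have $[s,d]=x[v,d]+u[y,d]+\gamma[\zeta,d]$, and by \eqref{table} this vanishes for $d=x,u,g$. Also $\zeta$ commutes with $ux$, $xv$, $uy$ and $g$. Thus $q$ and $s$ commute with $\OO$ and with $\zeta$. Next, \eqref{table} gives
\[
[y,ux]=x\gamma,\quad [v,ux]=-u\gamma,\quad
[y,\gamma]=-x(g+\half\gamma),\quad [v,\gamma]=u(g+\half\gamma).
\]
Since $\gamma-2g=-\half q$, we get $[y,q]=-\half xq$ and $[v,q]=\half uq$. For the element $s':=s+q=xv+uy+\gamma\zeta+ux$ we find
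\begin{align*}
[y,s']&=-\half x^2v-x(uy+g-1-g\zeta)+(g-1)y-x(g+\half\gamma)\zeta-\gamma y+x\gamma\\
&=-\half xs',\\
[v,s']&=(1-g+xu)v-\half u^2y+u(uy+g-1-g\zeta)+u(g+\half\gamma)\zeta+\gamma v-u\gamma\\
&=\half us'.
\end{align*}
So conjugation by $q$ and by $s$, in the quotient division ring, both act on the generators by the formulae stated for $\sigma$. The images again generate $\D$, so $\sigma$ is an automorphism. By \eqref{table}, $\sigma^2$ agrees on the generators with conjugation by $g$. Finally $\sigma(s)=sss^{-1}=s$.

(ii) The map $\sigma-1$ lowers the filtration, so $\sigma^j(d)=\sum_i\binom ji(\sigma-1)^i(d)$ is a polynomial function of $j\in\mathbb N$. For even $j$ the automorphism $\sigma^j$ is inner. Thus, if $d$ lies in an ideal $J$, then $\sigma^j(d)$ vanishes modulo $J$ for all even $j$, and therefore for all $j$. If $d$ is central, argue in the same way with $\sigma^j(d)-d$.
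\end{proof}

By (i), the elements $z:=q^2g^{-1}$, $\omega:=qsg^{-1}$ and $\theta:=s^2g^{-1}$ are central.

\subsection{Standard facts}\label{facts}
Let $W$ be the $k$-algebra with generators $X_1^{\pm1},X_2^{\pm1},D_1,D_2$ and relations
\[ [X_1,X_2]=[D_1,D_2]=0,\qquad [D_i,X_j]=\delta_{ij}X_j .\]
This is the Weyl algebra $A_2(k)$ with $X_1$ and $X_2$ inverted, where $D_i=X_i\,\partial/\partial X_i$. We use four classical results.

\begin{itemize}
\item[(F1)] $W$ is simple with centre $k$. So, for a commutative $k$-algebra $C$, the algebra $C\otimes W$ has centre $C$ and its ideals are the $I\otimes W$ with $I$ an ideal of $C$ \cite[9.6.9]{McCR}. It is a domain if $C$ is. If $C$ is a field, then $C\otimes W$ is not a division ring, and its quotient division ring has centre $C$.

\item[(F2)] If a prime of a noetherian ring is disjoint from an Ore set, then it extends to a two-sided ideal of the localisation, and is the contraction of that ideal \cite[Theorems~10.18 and 10.20]{GW}.

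\item[(F3)] An iterated Ore extension of an affine commutative $k$-algebra satisfies the Nullstellensatz \cite[Theorem~9.4.21]{McCR}. Consequently its locally closed primes are primitive, and its primitive ideals are rational \cite[Lemma~II.7.15]{BG}.

\item[(F4)] Let $\Omega\in U$ be the Casimir element. The primes of $U$ are the completely prime ideals $\{0\}$ and $(\Omega-\lambda)U$, for $\lambda\in k$, together with the annihilators of the finite dimensional simple modules. A non-zero prime lies in at most one other prime. The domains $U$ and $U/(\Omega-\lambda)U$ are birationally equivalent to $A_1(k(\Omega))$ and $A_1(k)$, respectively. See \cite{NG,Di}.
\end{itemize}

\section{Ring-theoretic preparations}

\subsection{The quadratic extension}
By Lemma~\ref{normal}(i), $h^2-g$ is a normal element of the skew polynomial ring $\D[h;\sigma]$. The factor by this element is
\[
\E=\D\oplus\D h,\qquad\text{where } h^2=g \text{ and } hd=\sigma(d)h \text{ for } d\in\D .
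\]
This algebra is $\mathbb Z/2$-graded. We call the elements of $\D$ \emph{even} and those of $\D h$ \emph{odd}, and \emph{homogeneous} will always mean even or odd.

The unit $h$ commutes with $\OO$, $\zeta$ and $s$, while $[y,h]=-\half xh$ and $[v,h]=\half uh$. So $\E$ has left basis $\{y^a\zeta^bv^c\}$ over $k[x,u,h^{\pm1}]$, and the filtration by $a+b+c$ has commutative associated graded ring $k[x,u,h^{\pm1}][\bar y,\bar\zeta,\bar v]$. In particular $\E$ is a domain.

By Lemma~\ref{normal}(i), the odd elements
\[ Q:=qh^{-1}\qquad\text{and}\qquad S:=sh^{-1} \]
are central in $\E$. They satisfy $Q^2=z$, $QS=\omega$ and $S^2=\theta$. The even and odd parts of $R:=k[Q,S]$ are therefore
\[ R_0=k[z,\omega,\theta]\qquad\text{and}\qquad R_1=R_0Q+R_0S. \]
For an ideal $I$ of $R$ we write $I_j:=I\cap R_j$.

\subsection{Key lemma}
Put $w:=uh^{-1}$.

\begin{lemma}\label{free}
The commuting elements $x,Q,S$ are algebraically independent, and $\E$ is a free left $k[x,Q,S]$-module with basis
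\[
\B:=\{\,h^\epsilon w^iy^a\zeta^bv^c\ :\ \epsilon\in\{0,1\},\ \ i,a,b,c\in\mathbb N,\ \ ia=0\,\}.
\]
\end{lemma}

\begin{proof}
From \eqref{qs},
\[
Q=xw+2(h+h^{-1}),\qquad S=wy+h^{-1}\bigl(xv+\gamma\zeta-2-2g\bigr).
\]
The ring $k[h^{\pm1}]$ is free over $k[h+h^{-1}]$ with basis $\{1,h\}$. Hence $k[x,u,h^{\pm1}]=k[x,w,h^{\pm1}]$ has the same basis over the polynomial ring $k[x,w,h+h^{-1}]=k[x,w,Q]$. It follows that the monomials $h^\epsilon w^iy^a\zeta^bv^c$, with no condition on $ia$, form a left basis of $\E$ over the polynomial ring $k[x,Q]$.

Give such a monomial the weight $(a+b+c,\,a)$, and order the weights lexicographically; this is a well-ordering. As $\gr\E$ is commutative, the formula for $S$ shows that
\[
S^j\cdot h^\epsilon w^iy^a\zeta^bv^c\ =\ h^\epsilon w^{i+j}y^{a+j}\zeta^bv^c\ +\ \cdots,
\]
where the omitted terms form a $k[x,Q]$-combination of monomials of smaller weight. Each pair in $\mathbb N^2$ can be written in exactly one way as $(i+j,a+j)$ with $i,a,j\in\mathbb N$ and $ia=0$. Thus the elements $S^jm$, for $j\in\mathbb N$ and $m\in\B$, are obtained from the monomial basis by a unitriangular substitution. They are therefore also a $k[x,Q]$-basis, which proves both claims.
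\end{proof}

\begin{corollary}\label{contract}
Let $I$ be an ideal of the polynomial ring $R$. Then:
\begin{itemize}
\item[(i)] $I\E\cap R=I$;
\item[(ii)] if $e\in\E$ and $xe\in I\E$, then $e\in I\E$;
\item[(iii)] $I\E\cap\D=I_0\D+I_1h\D$.
\end{itemize}
\end{corollary}

\begin{proof}
Each $e\in\E$ is uniquely a sum $\sum r_{j,m}x^jm$, with $j\in\mathbb N$, $m\in\B$ and $r_{j,m}\in R$. It lies in $I\E$ precisely when every $r_{j,m}$ lies in $I$. This gives (ii), and also (i) since $1\in\B$. The elements of $\B$ are homogeneous, so $e$ is even precisely when each $r_{j,m}$ is homogeneous of the same parity as $m$. This gives (iii).
\end{proof}

\subsection{Localisation at $x$}
The derivation $[x,\,\cdot\,]$ lowers the filtration, so it is locally nilpotent. Hence the powers of $x$ form an Ore set in both $\D$ and $\E$, and the localisations satisfy $\E_x=\D_x\oplus\D_xh$. Put
\[ \eta:=-2x^{-1}y-\zeta\ \in\ \D_x .\]

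\begin{proposition}\label{tensor}
There is an isomorphism of $R$-algebras $R\otimes W\to\E_x$ which sends $X_1,X_2,D_1,D_2$ to $x,h,\zeta,\eta$. Moreover $Z=R_0$.
\end{proposition}

\begin{proof}
We know that $[x,h]=[\zeta,h]=0$ and $[\zeta,x]=x$. Further,
\[
[\eta,x]=x-x=0,\qquad [\eta,h]=-2x^{-1}[y,h]=h,\qquad [\zeta,\eta]=-2[\zeta,x^{-1}y]=0 .
\]
So the homomorphism exists. By (F1) its kernel is generated by an ideal of $R$, and so it is zero. The image contains $g=h^2$, $q=Qh$ and $s=Sh$, and hence also
\begin{equation}\label{solve}
y=-\half x(\eta+\zeta),\quad u=x^{-1}(q-2-2g),\quad v=x^{-1}(s-uy-\gamma\zeta+2+2g).
\end{equation}
Thus the map is onto.

By Lemma~\ref{normal}(ii), an element of $Z$ commutes with $h$. It is therefore central in $\E_x$, and so lies in $R\cap\D=R_0$ by (F1). The reverse inclusion is clear.
\end{proof}

It remains to see which primes are lost on inverting $x$.

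\begin{lemma}\label{xlemma}
A prime $P$ of $\D$ contains a power of $x$ if and only if it contains $K$.
\end{lemma}

\begin{proof}
As $x\in K$, one direction is trivial. For the other, let $N$ be the radical of the ideal $P\cap\OO$ of $\OO$, and suppose that $x\in N$. The derivation $[v,\,\cdot\,]$ preserves $P\cap\OO$. Since $k$ has characteristic $0$, it also preserves $N$ \cite[Lemma~3.20]{GW}. So $N$ contains $[v,x]=1-g+xu$, hence $g-1$, hence $[v,g-1]=ug$, hence $u$. Therefore $(\OO^+)^j\subseteq P$ for some $j$. Then $K^j=(\OO^+)^j\D\subseteq P$, and so $K\subseteq P$.
\end{proof}

\section{The primitive spectrum of $\D$}

\subsection{Primes attached to the centre}
Let $\pp$ be a prime of $Z=R_0$. As $R$ is a finite $Z$-module, there is a prime $\qq$ of $R$ with $\qq_0=\pp$. Its odd part is $\qq_1=\{r\in R_1: r^2\in\pp\}$, which depends only on $\pp$. We may therefore define
\begin{equation}\label{Pp}
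P(\pp)\ :=\ \pp\D+\qq_1h\D\ =\ \qq\E\cap\D\ =\ \qq\E_x\cap\D .
\end{equation}
The two equalities hold by parts (iii) and (ii) of Corollary~\ref{contract}, respectively.

\begin{theorem}\label{bijection}
The map $\pp\mapsto P(\pp)$ is a bijection from the primes of $Z$ to the primes of $\D$ which do not contain $K$, with inverse $P\mapsto P\cap Z$. Each $P(\pp)$ is completely prime, and $P(\pp)^2\subseteq\pp\D\subseteq P(\pp)$.
\end{theorem}

\begin{proof}
By \eqref{Pp} and Proposition~\ref{tensor}, $\D/P(\pp)$ embeds in the domain $(R/\qq)\otimes W$, in which $x$ is a unit. So $P(\pp)$ is completely prime and does not contain $K$. Corollary~\ref{contract}(i) gives $P(\pp)\cap Z=\pp$. Also $(\qq_1h\D)^2=\qq_1^2\D\subseteq\pp\D$, whence $P(\pp)^2\subseteq\pp\D$.

Conversely, let $P$ be a prime which does not contain $K$. By Lemma~\ref{xlemma} and (F2), $P\D_x$ is an ideal of $\D_x$ which contracts to $P$. It is $\sigma$-stable by Lemma~\ref{normal}(ii). So $P\D_x\oplus P\D_xh$ is an ideal of $\E_x$ which contracts to $P$. By Proposition~\ref{tensor} and (F1), this ideal equals $I\E_x$ for some proper ideal $I$ of $R$.

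Choose primes $\qq^{(1)},\dots,\qq^{(l)}$ of $R$ which contain $I$ and whose product lies in $I$. The ideals $\qq^{(i)}\E_x\cap\D$ all contain $P$, and their product lies in $I\E_x\cap\D=P$. Since $P$ is prime, it equals one of them. By \eqref{Pp}, it has the form $P(\pp)$.
\end{proof}

\subsection{The factor rings}

\begin{proposition}\label{weyl}
Let $\pp$ be a prime of $Z$, and let $F$ be the field of fractions of $Z/\pp$. Let $T$ be the ring obtained from $\D/P(\pp)$ by inverting $x$ and the non-zero elements of $Z/\pp$. Then $T\cong F\otimes W$.
\end{proposition}

\begin{proof}
By \eqref{solve}, the domain $T$ is generated over $F$ by $x^{\pm1},g^{\pm1},q,s,\zeta,\eta$. We choose a unit $t\in T$ as follows.
\begin{itemize}
\item If $z\notin\pp$, take $t=q$; here $g=z^{-1}t^2$ and $s=z^{-1}\omega t$.
\item If $z\in\pp$ but $\theta\notin\pp$, take $t=s$; here $g=\theta^{-1}t^2$ and $q=0$.
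\item If $z,\theta\in\pp$, take $t=g$; here $q=s=0$.
\end{itemize}
In each case $x^{\pm1},t^{\pm1},\zeta,\eta$ generate $T$ over $F$, and $t$ commutes with $x$ and $\zeta$. Since $[\eta,h]=h$, we have $[\eta,t]=t$ in the first two cases and $[\half\eta,t]=t$ in the third. So $T$ is a non-zero homomorphic image of the simple algebra $F\otimes W$.
\end{proof}

\subsection{The shape of the primitive spectrum}\label{shape}
Modulo $K$ we have $g\equiv1$, $q\equiv4$ and $s\equiv-4$. Hence every prime containing $K$ meets $Z$ in $\mm_+=\langle z-16,\omega+16,\theta-16\rangle$.

\begin{proposition}\label{primitive}
The primes $P(\mm)$, for $\mm$ a maximal ideal of $Z$, and the primes strictly containing $K$ are locally closed, primitive and rational. No other prime of $\D$ has any of these three properties. If $\mm\neq\mm_+$, then $P(\mm)$ is a maximal ideal.
\end{proposition}

\begin{proof}
A prime strictly containing $P(\mm)$ meets $Z$ in $\mm$. By Theorem~\ref{bijection} it must contain $K$, and this forces $\mm=\mm_+$. So $P(\mm)$ is maximal when $\mm\ne\mm_+$. Since $K\not\subseteq P(\mm_+)$, it also follows that $P(\mm_+)$ is locally closed. The primes strictly containing $K$ are locally closed by (F4).

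The other primes are $K$ and the $P(\pp)$ with $\pp$ not maximal. By (F4) and Proposition~\ref{weyl}, none of these is rational. Now apply (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
In view of Proposition~\ref{primitive}, we need only identify $P(\mm)$ for each maximal ideal $\mm$ of $Z$. Let $\qq$ be a prime of $R$ over $\mm$, and note that $\mm_0=R_1^2$.

Suppose that $\mm\neq\mm_0$. Then $\mm+R_1^2=Z$ and $R_1\qq_1\subseteq\mm$, so that
\[ \qq_1=(\mm+R_1^2)\,\qq_1\subseteq\mm R_1 .\]
Hence $P(\mm)=\mm\D$ by \eqref{Pp}. This proves (I) and (II).

If $\mm=\mm_0$, then $\qq_1=R_1$, and so $P(\mm_0)=R_1h\D=q\D+s\D=P_0$. Thus $P_0^2=R_1^2\D=\mm_0\D$. As $P_0$ is maximal, it is the only prime containing $\mm_0$. Finally, $Q\notin\mm_0R$, so $q\notin\mm_0\D$ by Corollary~\ref{contract}(i). This proves (III).
\end{proof}

\section{Non-primitive primes and the Dixmier--Moeglin Equivalence}

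\subsection{The primes of height one}\label{heightone}

\begin{proof}[Proof of Theorem~\ref{main2}]
Since $Z$ has dimension $2$, Theorem~\ref{bijection} and Proposition~\ref{primitive} show that the non-primitive primes are $K$, $P(0)=\{0\}$, and the $P(\pp)$ with $\pp$ of height one. Fix such a $\pp$ and put $P=P(\pp)$. A prime contained in $P$ does not contain $K$, so $P$ has height one by Theorem~\ref{bijection}.

A prime $\qq$ of $R$ over $\pp$ also has height one, so $\qq=fR$ for an irreducible polynomial $f$. Let $f^*(Q,S):=f(-Q,-S)$. Put $e:=f$ if $f^*=\pm f$. Otherwise $f$ and $f^*$ are coprime, and we put $e:=ff^*$. In either case $e$ is homogeneous. A homogeneous polynomial which is divisible by $f$ is also divisible by $f^*$. So the homogeneous elements of $\qq$ are exactly the products of $e$ with homogeneous elements of $R$.

If $e$ is even, then $\pp=eZ$ is principal and $\qq_1=eR_1$. By \eqref{Pp}, $P=e\D=\pp\D$. This is case (B).

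If $e$ is odd, then $e=f$, with $\pp=fR_1$ and $\qq_1=fZ$. Here $\pp$ is not principal, because it is isomorphic to $R_1$ as a $Z$-module and $\dim_kR_1/\mm_0R_1=2$. Put $n:=fh\in P_0$. Then $nd=\sigma(d)n$ for all $d\in\D$, so $n$ is normal and not central. Since $h^{-1}R_1\D=R_1h\D=P_0$, we obtain
\[
\pp\D=fR_1\D=nP_0\qquad\text{and}\qquad P=\pp\D+n\D=n\D .
\]
Multiplying the inclusions $P\subsetneq P_0\subsetneq\D$ on the left by $n$, in the domain $\D$, gives $P^2\subsetneq\pp\D=PP_0\subsetneq P$. This is case (C). For $f=Q$ we get $\pp=\pp_1$ and $n=q$, and for $f=S$ we get $\pp=\pp_2$ and $n=s$.
\end{proof}

\begin{remark}\label{counter}
The proof shows that the primes in (C) correspond to the irreducible odd polynomials in $Q$ and $S$, up to scalars. So there are infinitely many non-principal height one primes in $Z$, whereas \cite[Lemma~5.2]{BS} allows only $\pp_1$ and $\pp_2$. For example, $f=Q+S$ gives
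\[ \pp=\langle z+\omega,\ \omega+\theta\rangle\qquad\text{and}\qquad \pp\D=(q+s)P_0 .\]
This ideal is not prime, since it contains $\bigl((q+s)\D\bigr)^2$ but not $q+s$. Also $P_1^2=z\D$, which does not contain $\omega$ by Corollary~\ref{contract}(i). Hence $P_1^2\neq\pp_1\D$, and likewise $P_2^2\neq\pp_2\D$.
\end{remark}

\subsection{The Dixmier--Moeglin Equivalence}\label{DM}

\begin{proof}[Proof of Theorem~\ref{main3}]
Consider first a prime which does not contain $K$. It has the form $P(\pp)$ and is completely prime, by Theorem~\ref{bijection}. By Proposition~\ref{weyl}, its factor ring has the localisation $F\otimes W$, where $F$ is the field of fractions of $Z/\pp$. So that factor is not artinian, and it is birationally equivalent to $A_2(F)$, with $F$ of transcendence degree at most $2$.

For the primes containing $K$, parts (a) and (b) follow from (F4). Indeed, the annihilator of the $j$-dimensional simple module has factor ring $M_j(k)$, which is a domain only when $j=1$, and that case gives the augmentation ideal. This proves (a) and (b), while (c) is contained in Proposition~\ref{primitive}.
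\end{proof}

\end{document}
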